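# The Doob–Meyer theorem, quadratic variation and Itô's formula for general noncommutative semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the basic theorems of continuous-time martingale theory in a tracial von Neumann algebra, with no continuity assumption on the paths. A submartingale has a Doob–Meyer decomposition if and only if it is of class (D), and it then has exactly one natural decomposition. Every $L^2$-martingale has a quadratic variation, given by a norm limit, and the exponent 2 is sharp. Riemann sums of stochastic integrals converge, and Itô's formula holds in the presence of jumps. The main tools are noncommutative versions of Lépingle's jump inequality and of Doob's theorem that martingales have càdlàg paths.

## 1. Introduction

### 1.1 Setting

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and write $L^p=L^p(\mathcal M,\tau)$. Let $(\mathcal M_t)_{0\le t\le1}$ be a right-continuous filtration with $\mathcal M_1=\mathcal M$ and conditional expectations $E_t$. The half-line is handled by working on each bounded interval.

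A *process* is a map $X:[0,1]\to L^1$ that is right-continuous in $L^1$-norm. A martingale $X_t=E_tX_1$ with $X_1\in L^p$, $p<\infty$, is automatically right-continuous in $L^p$. For $I=(s,t]$ put
$$\Delta_IX=X_t-X_s,\qquad X_I^-=X_s,\qquad E_I^-=E_s .$$
We identify a finite partition $\sigma$ with its set of intervals and write $|\sigma|$ for its mesh. A process $X$ is:

- *bounded* if $\|X\|_\infty:=\sup_t\|X_t\|_\infty<\infty$;
- *increasing* if $X_0=0$ and all $\Delta_IX\ge0$;
- *FV* if $\operatorname{Var}(X):=\sup_\sigma\sum_{I\in\sigma}\|\Delta_IX\|_1<\infty$;
- a *semimartingale* if it is the sum of an $L^2$-martingale and an adapted FV process.

Following Barnett and Wilde [BW], an adapted increasing process $A$ is *natural* if, for each $t$, $\sum_{I\in\sigma}E_I^-\Delta_IA\to A_t$ weakly in $L^1$ as the mesh of the partition $\sigma$ of $[0,t]$ tends to 0.

### 1.2 Previous results

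**Doob–Meyer decomposition.** Barnett, Streater and Wilde showed that a decomposition exists when the discrete compensators are relatively weakly compact (see [Ł, §4]). A natural decomposition is unique if it exists [BW]. Łuczak [Ł] proved that $|X|^2$ has a decomposition for every $L^p$-martingale $X$ with $p>2$. He obtained a natural one when $X$ is bounded and continuous in Segal's sense, the analogue of having continuous paths.

**Quadratic variation.** Łuczak constructed it under the same two hypotheses. Junge and Perrin [JP] treated general filtrations by defining the bracket as a weak limit along an ultrafilter, and proved Burkholder–Gundy inequalities. They state as their long-term goal "a satisfactory theory for semimartingales, including the convergence of the stochastic integrals". They leave this, and the independence of the bracket from the ultrafilter, to later work.

Jekel, Kemp and Nikitopoulos [JKN1] obtained norm convergence of the bracket for martingales that are $L^2$-limits of operator-norm-continuous martingales, together with an Itô formula for continuous processes. Their integration theory, extended in [JKN2], allows integrands that are general linear maps. It is based on approximating the integrand by step processes in norm at each time.

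**Jump inequalities.** The classical results are due to Lépingle [Le], Pisier and Xu [PX1] and Bourgain [Bo]. I know of no earlier noncommutative version.

### 1.3 Results

A *simple stopping time* $T$ is a finite family of times $t_k$ and projections $p_k\in\mathcal M_{t_k}$ with $\sum p_k=1$. Put $S_T=\sum_kp_kS_{t_k}p_k$. As in Meyer's definition, a self-adjoint process $S$ is of *class (D)* if the $S_T$ are uniformly integrable, that is, $\sup_T\tau((|S_T|-K)_+)\to0$ as $K\to\infty$.

**Theorem 1 (Doob–Meyer).** *For a submartingale $S$ the following are equivalent.*

1. *$S$ is of class (D).*
2. *The sums $\sum_{I\in\sigma}E_I^-\Delta_IS$ form a relatively weakly compact subset of $L^1$.*
3. *$S=M+A$ with $M$ a martingale and $A$ an adapted increasing process.*

*In that case there is exactly one such decomposition with $A$ natural. Every positive submartingale is of class (D). In particular, so is $|X|^2$ for every $L^2$-martingale $X$.*

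In the next two theorems, sums run over partitions of $[0,t]$ and limits are taken as the mesh tends to 0.

**Theorem 2 (Quadratic variation).**

*(a) For all semimartingales $X,Y$, the sums $\sum X_I^-\Delta_IY$, $\sum\Delta_IX\,Y_I^-$ and $\sum\Delta_IX\Delta_IY$ converge in measure. Their limits satisfy*
$$X_tY_t-X_0Y_0=\int_0^tX^-dY+\int_0^tdX\,Y^-+[X,Y]_t .$$

*(b) If $X,Y$ are $L^p$-martingales, $2\le p<\infty$, then $\sum\Delta_IX\Delta_IY\to[X,Y]_t$ in the norm of $L^{p/2}$. The process $[X^*,X]$ is increasing, and $|X|^2-[X^*,X]$ is a martingale. If $X_0=0$, then*
$$\|X_t\|_p^2\simeq_p\|[X^*,X]_t\|_{p/2}+\|[X,X^*]_t\|_{p/2}.$$

*(c) There is a martingale in $\bigcap_{p<2}L^p$ for which $\sum|\Delta_IX|^2$ is unbounded in measure along every sequence of partitions of $[0,1]$ with mesh tending to 0.*

By (b), the Junge–Perrin bracket does not depend on the ultrafilter.

The following notion replaces càdlàg paths.

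**Definition.** A bounded process $H$ is *regular* if for every $\varepsilon>0$ there are $b\ge0$ with $\tau(b)\le\varepsilon$ and an increasing process $W$, not necessarily adapted, such that
$$|H_t-H_s|^2+|H_t^*-H_s^*|^2\le b+W_t-W_s\qquad(s\le t).$$

For a classical càdlàg process, $W$ counts the first $K$ oscillations of a given size, and $b$ covers the smaller oscillations and the event that there are more than $K$.

Since $|x+y|^2\le2|x|^2+2|y|^2$, regular processes form a linear space closed under uniform limits. For a projection $e$ we have
$$|x|^2\le2\|xe\|_\infty^2+2\|x\|_\infty^2\,e^\perp. \tag{1}$$
So Łuczak's bounded Segal-continuous integrands are regular, with $W_t$ a scalar multiple of $t$.

**Theorem 3 (Integrals and Itô's formula).**

*(a) Let $H_0,\dots,H_m$ be regular adapted processes, $m\ge1$. Let $X_1,\dots,X_m$ be semimartingales, at most one of them unbounded. Then*
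$$\sum_I(H_0)_I^-\,\Delta_IX_1\,(H_1)_I^-\cdots\Delta_IX_m\,(H_m)_I^-$$
*converges in $L^1$. The limit is a semimartingale, and it is FV if $m\ge2$. For $m=2$ the same holds for any two $L^2$-martingales.*

*(b) Bounded semimartingales form a $*$-algebra. Let $X$ be a tuple of them and $f$ a noncommutative polynomial. Write $f(x+h)-f(x)=\sum_{m\ge1}f_m(x;h)$ with $f_m$ homogeneous of degree $m$ in $h$. Then*
$$f(X_t)=f(X_0)+\sum_{m\ge1}\int_0^tf_m(X^-;dX),$$
*where each integral exists as in (a).*

*(c) If $X$ is a bounded self-adjoint semimartingale and $f\in C^3(\mathbb R)$, then $f(X)$ is a semimartingale and*
$$f(X_t)=f(X_0)+\int_0^tDf(X^-)[dX]+\Gamma_t .$$
*The integral is the $L^1$-limit of its Riemann sums. The process $\Gamma$ is FV and is the $L^1$-limit of the sums of first-order Taylor remainders.*

These theorems rest on the following one.

**Theorem 4 (Jumps, variation and regularity).**

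*(a) Let $X$ be a self-adjoint $L^p$-martingale, $2\le p<\infty$, and let $\lambda>0$. There is an adapted increasing process $W$ with*
$$\pm(X_t-X_s)\le\lambda+W_t-W_s\quad(s\le t),\qquad\lambda\|W_1\|_{p/2}\le C_p\|X_1\|_p^2 .$$

*(b) Let $X$ be a self-adjoint $L^r$-martingale, $2<r<\infty$. There is $w\ge0$ with $\tau(w)\le C_r\|X_1\|_r^r$ such that, for every state $\varphi=\tau(\rho\,\cdot)$ with $\rho\in\mathcal M_+$,*
$$\sup_\sigma\sum_{I\in\sigma}|\varphi(\Delta_IX)|^r\le\varphi(w).$$

*(c) Every bounded semimartingale is regular.*

In the commutative case, $W_1/\lambda$ bounds the number of $2\lambda$-jumps of a path. So (a) is the classical jump inequality for $p\geq2$, and (b) is Lépingle's $r$-variation inequality in $L^r$.

### 1.4 Method

We reflect the martingale inside an operator-norm ball. This approximates it uniformly by an FV process. Scalar approximations of this kind appear in [PX1] and, through the Skorokhod map, in work of Łochowski [Lo].

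Unlike in the scalar case, regularity of a bounded FV process is not immediate, because $\pm x\le a$ and $\|x\|_\infty\le1$ do not give $x^2\le Ca$. We prove it by showing that such a process is nearly an $L^1$-geodesic on most intervals of a fine partition. This is the idea of coarse differentiation from metric geometry (Eskin–Fisher–Whyte, Lee–Raghavendra).

The stopping arguments adapt those of Cuculescu [C] and Rao [R]. We also use the Burkholder–Gundy inequality of Pisier and Xu [PX2]: for martingale differences $d_k$ and $2\le p<\infty$,
$$\Big\|\sum d_k\Big\|_p^2\simeq_p\Big\|\sum d_k^*d_k\Big\|_{p/2}+\Big\|\sum d_kd_k^*\Big\|_{p/2}. \tag{2}$$

## 2. Processes of finite variation

We repeatedly use the Cauchy–Schwarz inequality in the form
$$\|xd\|_1\le\tau(|x|^2d)^{1/2}\,\tau(d)^{1/2}\qquad(x\in\mathcal M,\ d\in L^1_+). \tag{3}$$
Since $\mathcal M$ is finite, every $d\in L^1$ can be written as $u|d|$ with $u$ unitary.

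**Lemma 5.** *Let $H$ be FV and $v=\operatorname{Var}(H)$. There is an increasing process $A$, adapted if $H$ is, with $\tau(A_1)=v$ and the following property. For a partition $\sigma$, put $v_\sigma=\sum_{I\in\sigma}\|\Delta_IH\|_1$ and write $\Delta_IH=u_I|\Delta_IH|$ with $u_I$ unitary. Then*
$$\sum_{I\in\sigma}\operatorname{Var}(u_I^*H-A;\bar I)\le\big(2v(v-v_\sigma)\big)^{1/2}. \tag{4}$$
*If $H$ is self-adjoint, then $\pm\Delta_IH\le\Delta_IA$ for all $I$.*

*Proof.* For $d\in L^1$ and $u$ unitary, (3) gives
$$\big\|u^*d-|d|\big\|_1^2\le2\|d\|_1\big(\|d\|_1-\operatorname{Re}\tau(u^*d)\big).$$
Let $\pi$ refine $\sigma$. Summing and using Cauchy–Schwarz,
$$\sum_{I\in\sigma}\ \sum_{J\in\pi,\,J\subset I}\big\|u_I^*\Delta_JH-|\Delta_JH|\big\|_1\le\big(2v(v-v_\sigma)\big)^{1/2}. \tag{5}$$
The left side dominates $\big\|\sum_I|\Delta_IH|-\sum_J|\Delta_JH|\big\|_1$. Hence the sums $\sum_I|\Delta_IH|$ converge in $L^1$ under refinement.

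The same holds on every subinterval. Let $A_t$ be the limit on $[0,t]$. Then $A_t-A_s$ is the limit on $[s,t]$, so it is positive and has trace $\operatorname{Var}(H;[s,t])$. The variation function of a right-continuous function of bounded variation is right-continuous, so $A$ is a process.

To get (4), group the terms of (5) according to a fixed refinement of $\sigma$, and let $\pi$ refine. The last assertion follows from $\pm d\le|d|$. ∎

We call $A$ the *variation process* of $H$. It follows from the lemma that every adapted FV process vanishing at 0 is a linear combination of adapted increasing processes.

**Lemma 6.** *Every increasing process $B$ is a limit in variation of bounded increasing processes, which are adapted if $B$ is.*

*Proof.* Put $r_t=(1+\delta B_t)^{-1}$ and $B^\delta_t=(1-r_t)/\delta$. This process is bounded and increasing. For $I=(s,t]$ we have $\Delta_IB^\delta=r_t(\Delta_IB)r_s$, so
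$$\Delta_I(B-B^\delta)=(1-r_t)\Delta_IB+r_t\,\Delta_IB\,(1-r_s).$$
For all $u$, $(1-r_u)^2\le1-r_u\le1-r_1$. Hence (3) gives
$$\operatorname{Var}(B-B^\delta)\le2\,\tau((1-r_1)B_1)^{1/2}\tau(B_1)^{1/2},$$
which tends to 0 with $\delta$. ∎

The next lemma is a maximal inequality in which the projection acts on one side only.

**Lemma 7.** *Let $G_0=0$, $G_1,\dots,G_n\in L^1$ and $\lambda>0$. There are projections $1=q_0\ge\dots\ge q_n$, with $q_k$ in the von Neumann algebra generated by $G_1,\dots,G_k$, such that*
$$\|G_kq_k\|_\infty\le\lambda,\qquad\lambda\tau(q_n^\perp)\le\sum_k\|G_k-G_{k-1}\|_1 .$$

*Proof.* Put $p_k=1_{(\lambda,\infty)}(|G_kq_{k-1}|)\le q_{k-1}$ and $q_k=q_{k-1}-p_k$. Both projections commute with $|G_kq_{k-1}|$. Thus $\|G_kq_k\|_\infty\le\lambda$, and
$$\|G_kq_k\|_1+\lambda\tau(p_k)\le\|G_kq_{k-1}\|_1\le\|G_{k-1}q_{k-1}\|_1+\|G_k-G_{k-1}\|_1 .$$
Sum over $k$. ∎

## 3. Reflection and regularity

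**Proposition 8.** *For every $L^2$-martingale $X$ and $\lambda>0$ there is an adapted FV process $V$, self-adjoint if $X$ is, with*
$$\|X-V\|_\infty\le\lambda,\qquad\operatorname{Var}(V)\le\frac{\|X_1-X_0\|_2^2}{2\lambda}.$$

*Proof.* Fix $\sigma=\{0=t_0<\dots<t_n=1\}$ and put $d_k=X_{t_k}-X_{t_{k-1}}$. Starting from $R_0=0$, use polar decompositions to define
$$y_k=R_{k-1}+d_k=u_k|y_k|,\qquad R_k=u_k\min(|y_k|,\lambda),\qquad v_k=y_k-R_k. \tag{6}$$
Then $R_k\in\mathcal M_{t_k}$, $\|R_k\|_\infty\le\lambda$ and $X_{t_k}-R_k=X_0+\sum_{j\le k}v_j$. Since $|v_k|=(|y_k|-\lambda)_+$,
$$|R_k|^2+2\lambda|v_k|\le|y_k|^2. \tag{7}$$
By orthogonality, $\|y_k\|_2^2=\|R_{k-1}\|_2^2+\|d_k\|_2^2$. Taking traces in (7) and summing gives
$$2\lambda\sum_k\|v_k\|_1\le\|X_1-X_0\|_2^2. \tag{8}$$

Put $R^\sigma_{t_k}=R_k$, and $R_t^\sigma=0$ at other times. As $\sigma$ refines, $(R^\sigma_t)_t$ has a cluster point $(R_t)_t$ in the product of the weak\* compact $\lambda$-balls of the $\mathcal M_t$. By weak lower semicontinuity, $V'=X-R$ satisfies the variation bound. In particular it has right limits in $L^1$.

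Put $V_t=V'_{t+}$ for $t<1$ and $V_1=V_1'$. Both bounds persist because $X$ is right-continuous. The process $V$ is adapted because the filtration is right-continuous. ∎

**Proof of Theorem 4(c).** Applying Proposition 8 to the martingale part shows that a bounded semimartingale is a uniform limit of bounded FV processes. So let $H$ be FV with $\|H\|_\infty\le1$. It is enough to bound $|H_t-H_s|^2$, since the same argument applies to $H^*$.

*Step 1: comparison with a bounded increasing process.* Use the notation of Lemma 5. Put $g_I=\operatorname{Var}(u_I^*H-A;\bar I)$ and $\delta=\sum_Ig_I$. By (4), we can make $\delta$ arbitrarily small by choosing $\sigma$.

Let $f_I=1_{[0,4]}(\Delta_IA)$. Since $\|\Delta_IA-|\Delta_IH|\|_1\le g_I$ and $|\Delta_IH|\le2$,
$$\tau(f_I^\perp\Delta_IA)\le2\tau(f_I^\perp)+g_I\le\tfrac12\tau(f_I^\perp\Delta_IA)+g_I .$$
So $\tau(f_I^\perp\Delta_IA)\le2g_I$. For $t\in\bar I=[a,c]$ define
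$$B_t^I=f_I(A_t-A_a)f_I,\qquad G_t^I=u_I^*(H_t-H_a)-B_t^I .$$
Then $B^I$ increases, $0\le B^I_t\le4$ and $\|G^I_t\|_\infty\le6$. For $d\ge0$ and a projection $f$, (3) gives $\|d-fdf\|_1\le2\tau(f^\perp d)^{1/2}\tau(d)^{1/2}$. Therefore
$$\sum_I\operatorname{Var}(G^I;\bar I)\le\eta:=\delta+2(2\delta v)^{1/2}.$$

*Step 2: the error term.* Fix $\lambda>0$. Let $F\subset\bar I$ be a finite set containing $a$. Lemma 7 and (1) give a projection $e_F$ with $\tau(e_F^\perp)\le\operatorname{Var}(G^I;\bar I)/\lambda$ and
$$|G_t^I-G_s^I|^2\le8\lambda^2+288\,e_F^\perp\qquad(s,t\in F).$$
Let $w_I\ge0$ be a weak\* cluster point of $e_F^\perp$ as $F$ increases. For all $s\le t$ in $\bar I$,
$$|H_t-H_s|^2\le2(B^I_t-B^I_s)^2+2|G^I_t-G^I_s|^2\le8(B^I_t-B^I_s)+16\lambda^2+576\,w_I .$$

*Step 3: gluing.* Put $b=16\lambda^2+576\sum_Iw_I$. Extend each $B^I$ to $[0,1]$ so that it is constant on either side of $I$. Put
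$$W_t=8\sum_IB^I_t+4\,\#\{\text{points of }\sigma\text{ in }(0,t]\}.$$
If $(s,t]$ contains a point of $\sigma$, then $|H_t-H_s|^2\le4\le W_t-W_s$. Otherwise Step 2 applies. In both cases $|H_t-H_s|^2\le b+W_t-W_s$.

Finally, $\tau(b)\le16\lambda^2+576\eta/\lambda$. This is as small as we wish if we choose first $\lambda$ and then $\sigma$. ∎

Regularity yields a substitute for pathwise dominated convergence. Write
$$(H\cdot X)_t^\sigma=\sum_{(r,s]\in\sigma}H_r(X_{s\wedge t}-X_{r\wedge t}).$$

**Lemma 9.** *Let $H$ be regular and $B$ increasing. Put*
$$D(\sigma)=\sup_{\pi\text{ refining }\sigma}\ \sum_{I\in\sigma}\ \sum_{J\in\pi,\,J\subset I}\tau\big(|H_J^--H_I^-|^2\Delta_JB\big).$$
*Then $D(\sigma)\to0$ as $|\sigma|\to0$, and $(H\cdot B)^\sigma$ converges in variation.*

*Proof.* Replacing $B$ by $B'$ changes $D(\sigma)$ by at most $4\|H\|_\infty^2\operatorname{Var}(B-B')$. By Lemma 6 we may therefore assume that $B$ is bounded. Take $\varepsilon,b,W$ as in the definition of regularity.

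The function $(s,t)\mapsto\tau(W_sB_t)$ is right-continuous and vanishes on the axes. Its rectangular increments $\tau(\Delta_IW\Delta_JB)$ are nonnegative. So it is the distribution function of a finite positive measure $\mu$ on $(0,1]^2$.

The rectangles $(\inf I,\inf J]\times J$ are disjoint and lie in the strip $\{0<t-s<|\sigma|\}$. Hence
$$D(\sigma)\le\varepsilon\|B_1\|_\infty+\mu\{(s,t):0<t-s<|\sigma|\}.$$
The strips decrease to the empty set, which proves the first claim.

If $\pi$ refines $\sigma$, then (3) gives
$$\operatorname{Var}\big((H\cdot B)^\pi-(H\cdot B)^\sigma\big)\le D(\sigma)^{1/2}\tau(B_1)^{1/2}.$$
Comparing two partitions with their common refinement proves the second claim. ∎

## 4. Proof of Theorem 1

For self-adjoint $x$ we use the formula
$$\tau((x-K)_+)=\min\{\tau(y):y\ge0,\ x\le K+y\}. \tag{9}$$

**3 implies 1.** Suppose only that $S_t\ge E_tm$ for some self-adjoint $m\in L^1$. This also covers positive submartingales. For a simple stopping time $T$, the map $\Phi(x)=\sum p_kE_{t_k}(x)p_k$ is positive, unital and trace preserving, and $\Phi(m)\le S_T\le\Phi(S_1)$. By (9),
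$$\tau((|S_T|-K)_+)\le\tau((S_1-K)_+)+\tau((-m-K)_+).$$
So $S$ is of class (D).

**1 implies 2.** Fix $\sigma=\{t_0<\dots<t_n\}$ and put
$$d_k=E_{t_{k-1}}(S_{t_k}-S_{t_{k-1}})\ge0,\qquad a_k=\sum_{j\le k}d_j,\qquad c=\tau(a_n)=\tau(S_1-S_0).$$
For $\lambda>0$ define $q_0=1$, $p_k=1_{(\lambda,\infty)}(q_{k-1}a_kq_{k-1})$ and $q_k=q_{k-1}-p_k$. Then $p_k,q_k\in\mathcal M_{t_{k-1}}$ and $q_ka_kq_k\le\lambda$. Also $\lambda\tau(p_k)\le\tau(p_ka_n)$, so $\tau(q_n^\perp)\le c/\lambda$.

We have $a_n\le2P+2Q$, where
$$P=\sum_kq_kd_kq_k,\qquad Q=\sum_kq_k^\perp d_kq_k^\perp .$$
Since $q_jq_k=q_k$ for $j\le k$,
$$\tau(P^2)\le2\sum_k\sum_{j\le k}\tau(d_jq_kd_kq_k)=2\sum_k\tau(q_ka_kq_kd_k)\le2\lambda c .$$
Let $T$ be the stopping time that assigns $p_j$ to $t_{j-1}$ and $q_n$ to $1$. Then
$$\tau(Q)=\sum_j\sum_{k\ge j}\tau(p_jd_k)=\sum_j\tau\big(p_j(S_1-S_{t_{j-1}})\big)=\tau\big(q_n^\perp(S_1-S_T)\big).$$
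By class (D), this tends to 0 as $\lambda\to\infty$, uniformly in $\sigma$. Since $2P\le K+P^2/K$, formula (9) gives
$$\tau((a_n-K)_+)\le2\lambda c/K+2\tau(Q).$$
So the operators $a_n$ are uniformly integrable as $\sigma$ varies. Thus they lie uniformly close in $L^1$ to large balls of $\mathcal M$. These balls are weakly compact in $L^1$, and condition 2 follows.

**2 implies 3.** For a point $t$ of $\sigma$, put $A_t^\sigma=\sum_{I\in\sigma,\,I\subset(0,t]}E_I^-\Delta_IS$. Then
$$A_t^\sigma=S_t-E_t(S_1-A_1^\sigma).$$
Choose a subnet of the refinement net along which $A_1^\sigma\to a$ weakly. Along it, $A_t^\sigma$ converges weakly to $A_t:=S_t-E_t(S_1-a)$ for every $t$. So $A$ is an adapted increasing process and $S-A$ is a martingale.

**Naturality and uniqueness.** For any decomposition $S=M+A$ we have $E_I^-\Delta_IA=E_I^-\Delta_IS$. So there is at most one natural decomposition.

Let $A$ be the process just constructed. Fix $y\in\mathcal M$ and put $Y_t=E_ty$. For a point $t$ of $\sigma$,
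$$\tau(yA_t^\sigma)=\tau\big((Y\cdot A)_t^\sigma\big).$$
By Theorem 4(c), $Y$ is regular. By Lemma 9, the right side converges as $|\sigma|\to0$. Its limit must equal its limit along the subnet, which is $\tau(yA_t)$. Hence $A$ is natural. ∎

## 5. Stochastic calculus

Let $\mathcal S$ be the space of semimartingales vanishing at 0, with the norm
$$\|Z\|_{\mathcal S}=\inf\{\|M_1\|_2+\operatorname{Var}(A):Z=M+A,\ M_0=A_0=0\}.$$
It is complete, being the sum of two Banach spaces. By Lemmas 5 and 6 and the density of $\mathcal M$ in $L^2$, *bounded semimartingales are dense in $\mathcal S$*.

An *interval function* $\omega$ assigns to each $I=(s,t]$ an element $\omega_I\in L^1(\mathcal M_t)$. Examples are $\Delta X$ and $X^-$ for adapted $X$. Products are taken interval by interval, and $\|\omega\|_\infty=\sup_I\|\omega_I\|_\infty$. Define
$$N_\sigma(\omega)=\inf\Big\{\Big(\sum_{I\in\sigma}\|m_I\|_2^2\Big)^{1/2}+\sum_{I\in\sigma}\|a_I\|_1\Big\},\qquad N(\omega)=\limsup_{|\sigma|\to0}N_\sigma(\omega).$$
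The infimum is over decompositions $\omega=m+a$ into interval functions with $E_I^-m_I=0$. The following properties are immediate.

- $N_\sigma$ is a $*$-invariant seminorm, and $N_\sigma(\omega)\le\sum_{I\in\sigma}\|\omega_I\|_1$.
- Every partial sum of $\sum_{I\in\sigma}\omega_I$ has $L^1$-norm at most $N_\sigma(\omega)$.
- Multiplying each $\omega_{(s,t]}$ on either side by a contraction of $\mathcal M_s$ does not increase $N_\sigma$.

**Lemma 10.** *An adapted process $Z$ with $Z_0=0$ belongs to $\mathcal S$ if and only if $N(\Delta Z)<\infty$. In that case $\|Z\|_{\mathcal S}=N(\Delta Z)=\sup_\sigma N_\sigma(\Delta Z)$.*

*Proof.* Merging intervals shows that $N_\sigma(\Delta Z)$ increases under refinement. So its supremum is $N(\Delta Z)$. Clearly this is at most $\|Z\|_{\mathcal S}$.

Conversely, suppose that $N(\Delta Z)<\infty$. For each $\sigma$ choose a decomposition within $|\sigma|$ of the infimum, and put $x^\sigma=\sum_{I\in\sigma}m_I$. Then $E_0x^\sigma=0$. Whenever $\sigma$ refines $\rho$,
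$$\|x^\sigma\|_2+\sum_{I\in\rho}\|\Delta_I(Z-E_\bullet x^\sigma)\|_1\le N(\Delta Z)+|\sigma| .$$
Let $x$ be a weak cluster point of $x^\sigma$ in $L^2$ as $\sigma$ refines. Lower semicontinuity gives $\|x\|_2+\operatorname{Var}(Z-E_\bullet x)\le N(\Delta Z)$. ∎

Call $\omega$ *integrable* if $N(\omega-\Delta Z)=0$ for some $Z\in\mathcal S$. Then the sums of $\omega$ over partitions of $[0,t]$ converge to $Z_t$ in $L^1$. If also $\limsup_{|\sigma|\to0}\sum_{I\in\sigma}\|\omega_I\|_1<\infty$, then $Z$ is FV.

By Lemma 10 and the completeness of $\mathcal S$, we have a *closure principle*: if each $\omega^n$ is integrable and $N(\omega-\omega^n)\to0$, then $\omega$ is integrable.

**Proposition 11.** *If $\omega$ is integrable and $H$ is regular and adapted, then $H^-\omega$ and $\omega H^-$ are integrable.*

*Proof.* Taking adjoints, it suffices to treat $H^-\omega$. Since $N(H^-\omega)\le\|H\|_\infty N(\omega)$, we may assume $\omega=\Delta X$. By linearity, we may take $X$ to be either adapted increasing or an $L^2$-martingale.

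In the first case, $(H\cdot X)^\sigma$ converges in $\mathcal S$ by Lemma 9.

In the second case, Theorem 1 applied to $XX^*$ gives an increasing process $B$ with $E_J^-(\Delta_JX\Delta_JX^*)=E_J^-\Delta_JB$. If $\pi$ refines $\sigma$, orthogonality gives
$$\big\|(H\cdot X)_1^\pi-(H\cdot X)_1^\sigma\big\|_2^2=\sum_I\sum_{J\subset I}\tau\big(|H_J^--H_I^-|^2\Delta_JB\big)\le D(\sigma).$$
So the martingales $(H\cdot X)^\sigma$ also converge in $\mathcal S$.

In both cases, let $Z$ be the limit. Then
$$N_\sigma(H^-\Delta X-\Delta Z)\le\|(H\cdot X)^\sigma-Z\|_{\mathcal S}\to0 .\qquad∎$$

**Proposition 12.** *If $\omega,\omega'$ are integrable and $\omega'$ is bounded, then $\omega\omega'$ and $\omega'\omega$ are integrable, with FV integrals.*

*Proof.* Put $Q=(\sum_{I\in\sigma}\|\omega'_I\|_2^2)^{1/2}$. Hölder's inequality gives
$$\sum_I\|\omega_I\omega_I'\|_1\le N_\sigma(\omega)\max(Q,\|\omega'\|_\infty).$$
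Taking $\omega=\omega'^*$ shows that
$$Q\le\max\big(N_\sigma(\omega'),\|\omega'\|_\infty\big). \tag{10}$$
Hence
$$N_\sigma(\omega\omega')\le\sum_{I\in\sigma}\|\omega_I\omega_I'\|_1\le N_\sigma(\omega)\max\big(N_\sigma(\omega'),\|\omega'\|_\infty\big). \tag{11}$$
The same bound holds for $\omega'\omega$. We now proceed in three steps.

First, let $X,Y$ be bounded semimartingales. We have
$$\Delta(XY)=X^-\Delta Y+\Delta X\,Y^-+\Delta X\Delta Y. \tag{12}$$
By (11), $N(\Delta(XY))<\infty$. So $XY$ is a semimartingale by Lemma 10. By Theorem 4(c) and Proposition 11, the first two terms on the right of (12) are integrable. Therefore $\Delta X\Delta Y$ is integrable.

Second, keep $X$ fixed and choose bounded $Y^n\in\mathcal S$ with $N(\omega'-\Delta Y^n)\to0$. Apply (11) with $\Delta X$ as the bounded factor. The closure principle shows that $\Delta X\,\omega'$ is integrable.

Third, choose bounded $X^n\in\mathcal S$ with $N(\omega-\Delta X^n)\to0$. Apply (11) with $\omega'$ as the bounded factor. The closure principle shows that $\omega\omega'$ is integrable.

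Its integral is FV by (11). Taking adjoints handles $\omega'\omega$. ∎

**Proof of Theorem 3.** (a) The first assertion follows from Propositions 11 and 12 by induction. For $L^2$-martingales $X,Y$ and bounded $H$,
$$\sum_I\|\Delta_IX\,H_I^-\Delta_IY\|_1\le\|H\|_\infty\|X_1\|_2\|Y_1\|_2 .$$
So the last assertion follows by approximating $Y$ by bounded martingales and using the closure principle.

(b) The algebra property was shown in the proof of Proposition 12. Sum the identity $\Delta f(X)=\sum_mf_m(X^-;\Delta X)$ over a partition. By Theorem 4(c), part (a) applies to each monomial.

(c) Let $L=\|X\|_\infty+1$, and let $\|f\|$ denote the $C^3$-norm on $[-L-1,L+1]$. Multiply $f$ by a fixed smooth cutoff supported in that interval and equal to 1 on $[-L,L]$. By Plancherel's theorem we may then write
$$f(x)=\int e^{i\xi x}g(\xi)\,d\xi,\qquad\int(1+\xi^2)|g(\xi)|\,d\xi\le C\|f\| .$$
Duhamel's formula reads
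$$e^{i\xi(x+h)}-e^{i\xi x}=i\xi\int_0^1e^{iu\xi(x+h)}\,h\,e^{i(1-u)\xi x}\,du .$$
It shows that $Df(X_s)$ is an integral of two-sided multiplications by unitaries of $\mathcal M_s$, of total mass at most $C\|f\|$. Applied twice, it gives
$$\|f(x+h)-f(x)-Df(x)[h]\|_1\le C\|f\|\,\|h\|_2^2 .$$

Put $\alpha=Df(X^-)[\Delta X]$ and $\beta=\Delta f(X)-\alpha$. Using (10), we obtain
$$N_\sigma(\alpha)+\sum_{I\in\sigma}\|\beta_I\|_1\le C_X\|f\|\qquad\text{for all }\sigma.$$
For polynomials, $\alpha$ and $\beta$ are integrable by the proof of (b). Polynomials are dense for $\|\cdot\|$, so the closure principle gives integrability for all $f\in C^3$. The same bound shows that the integral $\Gamma$ of $\beta$ is FV. ∎

## 6. Proof of Theorem 2

**(a)** By (12) and adjoints, it suffices to treat $\sum X_I^-\Delta_IY$. We may assume $X_0=Y_0=0$. Given $0<\delta<1$, write $X=X'+M+A$, where $X'\in\mathcal S$ is bounded, $M_0=A_0=0$ and $\|M_1\|_2+\operatorname{Var}(A)<\delta$. The sums for $X'$ converge in $L^1$ by Theorems 4(c) and 3(a).

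Fix a partition $\{t_0<\dots<t_n\}$ of $[0,t]$. Run the recursion (6) for $M$ with $\lambda=\delta$. By (8), $(M+A)_{t_k}=R_k+G_k$, where both sequences are adapted, $G_0=0$, $\|R_k\|_\infty\le\delta$ and $\sum\|G_k-G_{k-1}\|_1\le2\delta$.

Apply Lemma 7 to $G_k^*$ with $\lambda=\sqrt\delta$. We get decreasing projections $q_k\in\mathcal M_{t_k}$ with
$$\tau(q_n^\perp)\le2\sqrt\delta,\qquad\|q_k(X-X')_{t_k}\|_\infty\le2\sqrt\delta .$$
Since $q_n=q_nq_{k-1}$, the properties of $N_\sigma$ give
$$\Big\|q_n\sum_I(X-X')_I^-\Delta_IY\Big\|_1\le2\sqrt\delta\,\|Y\|_{\mathcal S}.$$
So the sums for $X-X'$ are small in measure, uniformly in the partition. The sums for $X$ are therefore Cauchy in measure, and they converge.

**(b)** By Hölder's inequality for a row times a column, and by (2),
$$\Big\|\sum_I\Delta_IX\Delta_IY\Big\|_{p/2}\le C_p\|X_1\|_p\|Y_1\|_p. \tag{13}$$
For bounded martingales, the sums converge in $L^1$ by Theorem 3(a). They are bounded in every $L^q$, $q<\infty$, by (13), so they converge in every such $L^q$. The general case follows from (13) and the density of $\mathcal M$ in $L^p$.

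The map $t\mapsto[X^*,X]_t$ is adapted and has positive increments. Passing to the limit in the discrete identity gives
$$E_s\big([X^*,X]_t-[X^*,X]_s\big)=E_s|X_t|^2-|X_s|^2 .$$
This proves the martingale property. Taking traces proves right-continuity. The norm equivalence is the limit of (2).

**(c)** Let $\mathcal R$ be the hyperfinite II$_1$ factor. For each $j\ge1$, let $(e^j_{kl})$ be matrix units of a unital copy of $M_{2^j}$ in $\mathcal R$. Let $B^{j,k}$, $1\le k\le2^j$, be independent Brownian motions on their canonical space, with augmented filtration $(\mathcal F_t)$. Put
$$\mathcal M_t=\mathcal R\,\bar\otimes\,L^\infty(\mathcal F_t),\qquad X^j_t=\sum_{k=1}^{2^j}e^j_{1k}\otimes B_t^{j,k}.$$
We have $X_1^jX_1^{j*}=e_{11}^j\otimes\sum_k(B_1^{j,k})^2$, so $\|X_1^j\|_p\le2^{j(1/2-1/p)}$ for $p\le2$. Hence $X=\sum_jX^j$ is a martingale in every $L^p$ with $1\le p<2$.

Write $Q_\sigma(X)=\sum_{I\in\sigma}|\Delta_IX|^2$. Fix $n$, and put $Y=\sum_{j\le n}X^j$ and $Z=X-Y$. The classical covariations of Brownian motions give
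$$Q_\sigma(Y)\to\sum_{j\le n}\sum_ke^j_{kk}=n\quad\text{in }L^2 .$$
Changing the signs of the $B^{j,k}$ with $j>n$ is a trace-preserving automorphism (a similar device is used in [HR]). So $Q_\sigma(Y+Z)$ and $Q_\sigma(Y-Z)$ have the same distribution. Their sum is at least $2Q_\sigma(Y)$. For $0<K<n$ it follows that
$$2\,\tau\big(1_{(K,\infty)}(Q_\sigma(X))\big)\ge\tau\big(1_{(K,\infty)}(Q_\sigma(Y))\big)\to1 .$$
Since $n$ is arbitrary, the lower limit of the left side is at least 1 for every $K$. ∎

## 7. Proof of Theorem 4(a) and (b)

**(a)** For $p=2$, apply Proposition 8 with $\lambda/2$ and let $W$ be the variation process of $V$.

For $p>2$ put $q=p/2$. We use three known results for a finite filtration with expectations $E_k$.

- **Cuculescu [C].** For $z\in L^1_+$ and $\gamma>0$ there is a projection $g$ with $gE_k(z)g\le\gamma$ for all $k$ and $\tau(g^\perp)\le\tau(z)/\gamma$.
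- **Junge [J].** For $z\in L^q_+$ there is $c$ with $E_kz\le c$ for all $k$ and $\|c\|_q\le C_q\|z\|_q$.
- **Junge and Xu [JX, §4].** If $w_k\ge0$ are adapted and $E_m\sum_{k\ge m}w_k\le c$ for all $m$, then $\|\sum w_k\|_q\le C_q\|c\|_q$. This is their identity $L^p_c\mathcal{MO}=\mathcal H^p_c$, applied to the martingale differences $\epsilon_k\otimes w_k^{1/2}$ with independent signs $\epsilon_k$.

By scaling, assume $\lambda=4$. Put $x=X_11_{(1,\infty)}(|X_1|)$ and $Y_t=E_tx$. Then $\|X-Y\|_\infty\le1$ and $\|x\|_2^2\le\|x\|_p^p$.

Fix a partition and write $E_k=E_{t_k}$. Run (6) for $Y$ with radius 1. Then
$$\pm(X_{t_l}-X_{t_k})\le4+\sum_{k<j\le l}|v_j|\qquad(k\le l). \tag{14}$$
Put $z=\sum d_k^2$. Inequality (7) and the identity $E_{k-1}y_k^2=R_{k-1}^2+E_{k-1}d_k^2$ give, by telescoping,
$$2E_m\sum_{k\ge m}|v_k|\le y_m^2+E_m\sum_{k>m}d_k^2\le2R_{m-1}^2+2E_mz. \tag{15}$$
By Junge's inequality and (2), the $E_mz$ have a common majorant of $L^q$-norm at most $C_p\|x\|_p^2$. We need the same for the $R_k^2$.

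The sequence $z_k=\sum_{j\le k}(y_j^2-R_{j-1}^2)$ is a submartingale with $z_k\ge R_k^2$ and $\tau(z_n)\le\|x\|_2^2$. So $R_k^2\le E_kz_n$. For $j\ge1$, Cuculescu's theorem gives projections $g_j$ with
$$\|R_kg_j\|_\infty\le2^{-j}\ \text{ for all }k,\qquad\tau(g_j^\perp)\le4^j\|x\|_2^2 .$$
Put $e_0=1$, $e_j=g_1\wedge\dots\wedge g_j$ and $f_j=e_j-e_{j+1}$. Then $\|R_kf_j\|_\infty\le2^{-j}$ and $\tau(f_j)\le4^{j+1}\|x\|_2^2$, and $R_k$ vanishes on $\bigwedge_je_j$. By Cauchy–Schwarz,
$$R_k^2\le a:=2\sum_{j\ge0}(j+1)^24^{-j}f_j .$$
Since $p>2$,
$$\tau(a^q)\le C_p\sum_{j\geq0}(j+1)^p2^{-j(p-2)}\|x\|_2^2\le C_p'\|x\|_p^p .$$

Now (15) and the Junge–Xu inequality give $\big\|\sum_k|v_k|\big\|_q\le C_p\|X_1\|_p^2$, uniformly in the partition. As in Proposition 8, take a weak cluster point in $L^q$ of the partial sums $\sum_{t_j\le t}|v_j|$, and pass to right limits. Subtract the value at 0. By (14), the resulting process $W$ has the required properties.

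**(b)** For $j\in\mathbb Z$ put $x_j=X_11_{(2^j,\infty)}(|X_1|)$. Apply Proposition 8 to the martingale $E_tx_j$ with $\lambda=2^j$, and then Lemma 5. We get increasing processes $W^j$ with
$$\pm\Delta_IX\le2^{j+2}+\Delta_IW^j,\qquad\tau(W_1^j)\le2^{-j-1}\|x_j\|_2^2 .$$
If $2^{j+3}\le|\varphi(\Delta_IX)|<2^{j+4}$, then $|\varphi(\Delta_IX)|\le2\varphi(\Delta_IW^j)$. Hence
$$|\varphi(\Delta_IX)|^r\le2\cdot2^{(j+4)(r-1)}\varphi(\Delta_IW^j).$$
So $w=2\sum_j2^{(j+4)(r-1)}W^j_1$ satisfies the required inequality, and
$$\tau(w)\le16^{r-1}\sum_j2^{j(r-2)}\|x_j\|_2^2\le\frac{16^{r-1}}{1-2^{2-r}}\,\|X_1\|_r^r .\qquad∎$$
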